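\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Short Proof of the KPZ Relation in $\mathbb{R}^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work gives a short and self-contained proof of the KPZ relation of Chen and Jakobson \cite{CJ} for the Gaussian free field on $\R^4$.

Let $m^\theta(dx)$ be the random measure ``$e^{2\gamma\theta(x)}dx$'' associated with the operator $(I-\Delta)^2$. By projecting the field onto a truncated logarithm, we write the restriction of $m^\theta$ to a small ball as one lognormal variable times an independent measure with bounded second moment. The quantum scaling exponent of a bounded Borel set, defined through balls of equal random mass, is then obtained from one covering and one packing.

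The argument uses no rooted measure, stopping time, negative moment or Gaussian comparison inequality. It applies for $0<\gamma^2<8\pi^2$, which includes the original range $0<\gamma^2<2\pi^2$.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Knizhnik, Polyakov and Zamolodchikov \cite{KPZ} compares the size of a set in a random geometry with its Euclidean size. Duplantier and Sheffield \cite{DS} proved it for the exponential of the planar Gaussian free field (GFF), measuring a set by the expected mass of a neighborhood built from balls of equal random mass. Chen and Jakobson \cite{CJ} carried this result to $\R^4$. For $0<\gamma^2<2\pi^2$, they construct a measure ``$e^{2\gamma\theta(x)}dx$'' from the GFF with covariance $(I-\Delta)^{-2}$. Their main theorem asserts that a bounded Borel set with Euclidean scaling exponent $\kappa\in[0,1]$ has a quantum scaling exponent $K\in[0,1]$, and that
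\begin{equation}\label{eq:KPZ}
\kappa=K\Bigl(1-\frac{\gamma^2}{16\pi^2}\Bigr)+\frac{\gamma^2}{16\pi^2}K^2 .
\end{equation}
Both proofs have four stages; see also the expositions \cite{Ga,BP}. The field is first seen from a point sampled from the measure. The mass of a ball around this root is replaced by the exponential of a Brownian motion with drift. A hitting time is computed. Finally, the replacement is justified by a lower tail estimate for the mass.

In this article, we prove the theorem of \cite{CJ} without any of these stages (Section 4, Theorem \ref{thm:KPZ}), for all $0<\gamma^2<8\pi^2$. We also include the construction of the measure (Section 3, Theorem \ref{thm:measure}), so that no result of \cite{CJ}, or of the theory of multiplicative chaos, is assumed. We define the quantum radius as in \cite{DS}. The definition printed in \cite{CJ} additionally sets the radius to zero on an exceptional set. The appendix shows that this convention changes nothing when $\gamma^2<16\pi^2/9$, and that it has to be dropped for all other $\gamma$, since it would make the relation false.

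The proof rests on two observations. First, the expected mass of the quantum neighborhood is bounded on both sides by sums of truncated first moments such as $\E[m(B);\,m(B)\le\Lambda]$, taken over \emph{deterministic} balls $B$. Second, the Cameron--Martin space contains an explicit function that is constant on $B$, and the single Gaussian coordinate of the field along this function accounts for the scaling of $m(B)$. Of the remaining coordinates we need only a mean and a second moment. Sections 2 and 3 set up the field and the measure. Section 4 states the two lemmas and the theorem, and Section 5 proves them.

Several ingredients have precedents. The regularization in Section 2 and the $L^2$ argument in Section 3 are those of \cite{CJ}, although we replace the computation of covariance matrices by a mean value property. Moments of order at most one are used to bound coverings in the Hausdorff dimension versions of KPZ \cite{BS,RV,BJRV}, and sums of first moments over scales appear in \cite{GHPR,FT}. The closest argument in spirit is Aru's short proof of a Minkowski version \cite{Aru}, a paper which also uses a Whitney decomposition. That version concerns a different exponent, defined by sums of $\E[m(Q)^q]$ over cubes of equal \emph{Euclidean} size, and it takes the scaling of these moments as an input. Our Lemma \ref{lem:factor} is a substitute for the exact stochastic scale invariance enjoyed by special kernels, which is transferred to the GFF in \cite{RV} by a comparison inequality. Splitting off Cameron--Martin coordinates is a standard device (see \cite[Proposition 1.2]{DS}), and truncated logarithms are the test functions of Moser and Adams \cite{Mo,Ad}. The contribution here is to combine these ideas into a direct proof of both bounds for the exponent of \cite{DS,CJ}.

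\section{Spherical Averages of the Field}

Let $H\equiv H^2(\R^4)$ with norm $\|h\|_H\equiv\|(I-\Delta)h\|_{L^2}$, and let $(H,\Theta,\W)$ be an abstract Wiener space. We use only that the Paley--Wiener integrals $\{\I(h):h\in H\}$ form a centered Gaussian family under $\W$, with covariance $(\cdot,\cdot)_H$. For $\nu\in H^{-2}(\R^4)$, put $h_\nu\equiv(I-\Delta)^{-2}\nu$, so that
\begin{equation}\label{eq:pairing}
\E\bigl[\I(h)\,\I(h_\nu)\bigr]=\langle h,\nu\rangle\qquad\text{for all }h\in H.
\end{equation}
Here $\E$ is expectation under $\W$, and $\E[Z;A]$ will denote the integral of $Z$ over the event $A$. We write $B_r(x)$ for the open ball and $B_r\equiv B_r(0)$. Positive constants $c,C$ may change at each occurrence, but never depend on $n$, $\epsilon$, $r$ or $\Lambda$. The Bessel functions $J_k,I_k,K_k$ are as in \cite{Wa}. In particular, $K_0(t)=\log(1/t)+O(1)$ near $0$, and $K_0$ is positive and decays exponentially at infinity.

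Let $\sigma_\epsilon^x$ be the uniform probability measure on $\partial B_\epsilon(x)$. Following \cite{CJ}, define
\[
\mu_\epsilon^x\equiv f_1(\epsilon)\,\sigma_\epsilon^x+f_2(\epsilon)\,\frac{d}{d\epsilon}\sigma_\epsilon^x,\qquad
f_1\equiv\frac{\epsilon I_1-2I_2}{I_1^2-I_0I_2},\qquad
f_2\equiv\frac{-\epsilon I_2}{I_1^2-I_0I_2},
\]
where each $I_k$ is evaluated at $\epsilon$. The power series of the $I_k$ give
\begin{equation}\label{eq:f}
f_1(\epsilon)=2+O(\epsilon^2),\qquad f_2(\epsilon)=-\epsilon+O(\epsilon^3).
\end{equation}
The regularized field and its variance are
\[
X_\epsilon(x)\equiv\I(h_{\mu_\epsilon^x}),\qquad G(\epsilon)\equiv\E\bigl[X_\epsilon(x)^2\bigr].
\]
The first computation below also confirms that $\mu_\epsilon^x\in H^{-2}$.

\begin{lem}\label{lem:cov}
As $\epsilon\downarrow0$, $G(\epsilon)=\frac1{2\pi^2}\log\frac1\epsilon+O(1)$. Moreover,
\begin{equation}\label{eq:cov}
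\E\bigl[X_\epsilon(x)X_\delta(y)\bigr]=\frac{1}{2\pi^2}K_0(|x-y|)\qquad\text{if }|x-y|>\epsilon+\delta.
\end{equation}
\end{lem}

\begin{proof}
With $s=\epsilon|\xi|$, the Fourier transform of $\sigma_\epsilon^0$ is $2J_1(s)/s$, so that of $\mu_\epsilon^0$ is $F(s)\equiv2f_1J_1(s)/s-2f_2J_2(s)/\epsilon$. By \eqref{eq:f}, $F(s)=2+O(\epsilon^2+s^2)$ for $s\le1$, and $F(s)=O(s^{-1/2})$ for $s\ge1$. Hence
\[
G(\epsilon)=\frac1{8\pi^2}\int_0^\infty\frac{s^3F(s)^2}{(\epsilon^2+s^2)^2}\,ds=\frac1{2\pi^2}\log\frac1\epsilon+O(1).
\]

For \eqref{eq:cov} we use a mean value property: if $u$ is smooth and $(I-\Delta)^2u=0$ near $\overline{B_\epsilon(x)}$, then
\begin{equation}\label{eq:mean}
\langle u,\mu_\epsilon^x\rangle=2u(x).
\end{equation}
To see this, average over rotations about $x$, so that $u$ becomes a function of $t=|\cdot-x|$. The bounded radial solutions of $(I-\Delta)w=0$ in a ball are the multiples of $I_1(t)/t$, and $(I-\Delta)I_0(t)=-2I_1(t)/t$. So $u$ is a linear combination of $I_0(t)$ and $I_1(t)/t$. For these two functions, \eqref{eq:mean} follows by substitution from $I_0'=I_1$, $(I_1/t)'=I_2/t$ and $t(I_0-I_2)=2I_1$.

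The convolution kernel of $(I-\Delta)^{-2}$ is
\[
g(z)=\int_0^\infty te^{-t}\,\frac{e^{-|z|^2/4t}}{(4\pi t)^2}\,dt=\frac{K_0(|z|)}{8\pi^2},
\]
and $(I-\Delta)^2g=0$ away from the origin. By \eqref{eq:mean}, $h_{\mu_\delta^y}=2g(\cdot-y)$ outside $\overline{B_\delta(y)}$. By \eqref{eq:pairing} and \eqref{eq:mean} again, the covariance in \eqref{eq:cov} is $4g(x-y)$.
\end{proof}

Inserting $|e^{i(x-y)\cdot\xi}-1|^2\le4(|x-y||\xi|)^{1/2}$ into the Fourier integral shows that, for fixed $\epsilon$, $\E|X_\epsilon(x)-X_\epsilon(y)|^2=O(|x-y|^{1/2})$. By Kolmogorov's criterion for Gaussian fields, we may take $X_\epsilon$ to be continuous in $x$.

\section{Construction of the Random Measure}

From now on we assume that $0<\gamma^2<8\pi^2$, that is,
\[
b\equiv\frac{\gamma^2}{2\pi^2}\in(0,4).
\]
Fix $\epsilon_0\in(0,1)$, and for $n\ge1$ let $\epsilon_n\equiv\epsilon_0^n$ and
\[
m_n(dx)\equiv\exp\Bigl(\gamma X_{\epsilon_n}(x)-\frac{\gamma^2}2G(\epsilon_n)\Bigr)dx .
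\]
We write $m_n(f)$ for $\int f\,dm_n$, and usually suppress the dependence on $\theta\in\Theta$.

\begin{thm}\label{thm:measure}
For almost every $\theta$, there is a non-negative Radon measure $m=m^\theta$ on $\R^4$ such that $m_n(f)\to m(f)$ for all $f\in C_c(\R^4)$. For each bounded Borel $f$ with compact support, this convergence holds almost surely and in $L^2(\W)$. The law of $m$ is translation invariant, and for every bounded Borel set $A$,
\begin{equation}\label{eq:moments}
\E[m(A)]=\vol(A),\qquad \E\bigl[m(A)^2\bigr]=\iint_{A\times A}e^{bK_0(|x-y|)}\,dx\,dy .
\end{equation}
\end{thm}

\begin{proof}
Let $f$ be bounded and Borel with compact support, and let $j,k\in\{n,n+1\}$. The expected product of the densities of $m_j$ at $x$ and of $m_k$ at $y$ is $\exp(\gamma^2\E[X_{\epsilon_j}(x)X_{\epsilon_k}(y)])$. By Lemma \ref{lem:cov} and the Cauchy--Schwarz inequality, this is at most $C\epsilon_n^{-b}$. Together with \eqref{eq:cov}, this gives
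\begin{equation}\label{eq:jk}
\E[m_j(f)m_k(f)]=\iint_{|x-y|>2\epsilon_n}f(x)f(y)e^{bK_0(|x-y|)}\,dx\,dy+O(\epsilon_n^{4-b}).
\end{equation}
The integral does not depend on $j,k$, so $\E|m_{n+1}(f)-m_n(f)|^2=O(\epsilon_n^{4-b})$. Thus $\sum_n|m_{n+1}(f)-m_n(f)|$ belongs to $L^2(\W)$, and $m_n(f)$ has a limit $M(f)$, almost surely and in $L^2(\W)$.

Apply this to a countable subset of $C_c(\R^4)$ which contains, for each integer $R\ge1$, a uniformly dense subset of $C_c(B_R)$ and a non-negative function equal to $1$ on $B_R$. Almost surely, $\sup_nm_n(B_R)<\infty$ for all $R$, and so $m_n(f)$ converges for all $f\in C_c(\R^4)$. The Riesz representation theorem provides $m$, which inherits translation invariance from the $m_n$.

Since $\E[m(f)]=\int f\,dx$ on $C_c(\R^4)$, the mean of $m$ is Lebesgue measure. The maps $f\mapsto M(f)$ and $f\mapsto m(f)$ are therefore both contractions from the norm of $L^1(dx)$ to that of $L^1(\W)$. They agree on $C_c(\R^4)$, hence for all $f$ considered. Letting $n\to\infty$ in \eqref{eq:jk} gives the second moment.
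\end{proof}

In particular, for each compact $\Gamma$, $m(\Gamma)$ is almost surely at most the square integrable variable $m_1(\Gamma)+\sum_{n\ge1}|m_{n+1}(\Gamma)-m_n(\Gamma)|$. This is the variation bound in \cite[Theorem 5]{CJ}.

\section{The KPZ Relation}

Let $D\subseteq\R^4$ be a bounded Borel set, and let $D_r\equiv\bigcup_{x\in D}B_r(x)$. We say that $D$ has \emph{Euclidean scaling exponent} $\kappa$ if $\vol(D_r)=r^{4\kappa+o(1)}$ as $r\downarrow0$. For $\Lambda>0$, the quantum radius and the \emph{isothermal $\Lambda$-neighborhood} of $D$ are
\begin{gather}
r_\Lambda(x,\theta)\equiv\sup\bigl\{r>0:m^\theta(B_r(x))\le\Lambda\bigr\},\label{eq:radius}\\
D^{\Lambda,\theta}\equiv D\cup\bigl\{x\in\R^4:\dist(x,D)<r_\Lambda(x,\theta)\bigr\},\notag
\end{gather}
with $\sup\emptyset\equiv0$. The supremum may be restricted to rational $r$, so $r_\Lambda$ is jointly measurable. We say that $D$ has \emph{quantum scaling exponent} $K$ if
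\begin{equation}\label{eq:K}
\lim_{\Lambda\downarrow0}\frac{\log\E\bigl[m^\theta(D^{\Lambda,\theta})\bigr]}{\log\Lambda}=K .
\end{equation}
It is convenient to set
\[
\psi(q)\equiv\Bigl(4-\frac b2\Bigr)q+\frac b2q^2 .
\]
This is an increasing bijection from $[0,1]$ onto $[0,4]$, and \eqref{eq:KPZ} reads $\psi(K)=4\kappa$.

The first lemma isolates the Gaussian variable that governs a small ball.

\begin{lem}\label{lem:factor}
There is $r_0\in(0,1)$ such that, for each $r\le r_0$, one can write
\[
m(A)=r^4e^{N-v/2}\,Y(A)\qquad\text{for Borel sets }A\subseteq B_r,
\]
where $N$ is a centered Gaussian variable with variance $v=b\log\frac1r+O(1)$, the family $\{Y(A)\}$ is independent of $N$, and
\[
\E[Y(A)]=r^{-4}\vol(A),\qquad \E\bigl[Y(B_r)^2\bigr]\le C .
\]
\end{lem}

The second lemma estimates the truncated mass of one ball. Part (1) is meant for small balls and part (2) for large ones. Part (3) says that (1) is sharp when $\Lambda$ is the right power of $r$.

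\begin{lem}\label{lem:ball}
Fix $q\in[0,1]$, and let $0<\Lambda\le1$.
\begin{enumerate}
\item If $r\le r_0$, then $\E[m(B_r);\,m(B_r)\le\Lambda]\le C\Lambda^qr^{4-\psi(q)}$.
\item For every $r>0$, $\E[m(B_r);\,m(B_r)\le\Lambda]\le C\Lambda r^{-4}$.
\item If $\Lambda=r^{\psi'(q)}$ and $r\downarrow0$, then $\E[m(B_{r/2});\,m(B_r)\le\Lambda]\ge\Lambda^qr^{4-\psi(q)+o(1)}$.
\end{enumerate}
\end{lem}

About $r^{4\kappa-4}$ balls of radius $r$ are needed to cover $D$. Multiplying by this number turns the bounds in (1) and (3) into $\Lambda^qr^{4\kappa-\psi(q)}$, and the power of $r$ disappears exactly when $q=K$. This is the reason for the main result.

\begin{thm}\label{thm:KPZ}
Assume $0<\gamma^2<8\pi^2$. If a bounded Borel set $D\subseteq\R^4$ has Euclidean scaling exponent $\kappa\in[0,1]$, then the limit \eqref{eq:K} exists and equals the unique $K\in[0,1]$ satisfying \eqref{eq:KPZ}.
\end{thm}

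\section{Proofs of the Results in Section 4}

Throughout this section, $L\equiv\log(1/r)$.

\begin{proof}[Proof of Lemma \ref{lem:factor}]
Fix a smooth function $\ell$ on $\R^4$ which vanishes on $B_2$ and equals $\log|x|$ outside $B_3$. For $r<1$, let
\[
h(x)\equiv L+\ell(x)-\ell(x/r).
\]
Then $h$ is smooth, equals $L$ on $B_{2r}$, and vanishes outside $B_3$. We have $(I-\Delta)h=w+(h-\Delta\ell)$, where $w(x)\equiv r^{-2}(\Delta\ell)(x/r)$. Outside $B_3$, $\Delta\ell=2|x|^{-2}$, and everywhere $\ell=\log^+|x|+O(1)$. So on $B_3$, uniformly in $r$, we have $|w|\le C|x|^{-2}$ and $|h-\Delta\ell|\le C+\bigl|\log|x|\bigr|$. Therefore
\[
\|h\|_H^2=\int_{B_3}w^2\,dx+O(1)=\int_{B_{3/r}}(\Delta\ell)^2\,dx+O(1)=8\pi^2L+O(1).
\]
For small $r$, define
\[
N\equiv\frac{2\gamma L}{\|h\|_H^2}\,\I(h),\qquad\text{so that}\qquad v=\frac{4\gamma^2L^2}{\|h\|_H^2}=bL+O(1).
\]

If $x\in B_r$ and $\epsilon<r$, then $\langle h,\mu_\epsilon^x\rangle=f_1(\epsilon)L$, and \eqref{eq:pairing} gives $\E[\gamma X_\epsilon(x)N]=f_1(\epsilon)v/2$. The Gaussian family
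\[
\bigl\{\gamma X_\epsilon(x)-\tfrac12f_1(\epsilon)N:\ x\in B_r,\ \epsilon<r\bigr\}
\]
is thus independent of $N$. So is the family of variables $e^{-f_1(\epsilon_n)N/2}m_n(A)$ with $A\subseteq B_r$ and $\epsilon_n<r$, and so is the family of their almost sure limits $e^{-N}m(A)$.

Put $Y(A)\equiv r^{-4}e^{-N+v/2}m(A)$. By independence and \eqref{eq:moments}, $r^4\E[Y(A)]=\vol(A)$ and
\[
r^8e^v\,\E\bigl[Y(B_r)^2\bigr]=\E\bigl[m(B_r)^2\bigr]\le C\iint_{B_r\times B_r}|x-y|^{-b}\,dx\,dy\le Cr^{8-b}.
\]
Since $e^v\ge cr^{-b}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
(1) For $r\le r_0$ and any $q\in[-1,1]$, Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:power}
\E\bigl[m(B_r)^{1-q}\bigr]=r^{4(1-q)}e^{-q(1-q)v/2}\,\E\bigl[Y(B_r)^{1-q}\bigr]\le Cr^{4-\psi(q)}.
\end{equation}
It remains to note that $t\le\Lambda^qt^{1-q}$ when $0\le t\le\Lambda$ and $q\in[0,1]$.

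(2) The function $e^{bK_0(|x|)}-1$ is integrable on $\R^4$, so by \eqref{eq:moments} the variance of $m(B_r)$ is at most $Cr^4$. If $\vol(B_r)\ge2$, Chebyshev's inequality gives $\W(m(B_r)\le1)\le Cr^{-4}$. For smaller $r$ this bound is trivial. Multiplying by $\Lambda$ gives (2).

(3) The mean of $Y(B_{r/2})$ is $\vol(B_{1/2})$, while for every $R>0$,
\[
\E[Y(B_{r/2});\,Y(B_r)>R]\le R^{-1}\E\bigl[Y(B_r)^2\bigr]\le C/R.
\]
So we can fix $R$, independent of $r$, with $\E[Y(B_{r/2});\,Y(B_r)\le R]\ge c$. By independence, and because the weight $e^{N-v/2}$ shifts the mean of $N$ by $v$,
\begin{align*}
\E[m(B_{r/2});\,m(B_r)\le\Lambda]&\ge cr^4\,\E\bigl[e^{N-v/2};\,Rr^4e^{N-v/2}\le\Lambda\bigr]\\
&=cr^4\,\W\bigl(Rr^4e^{N+v/2}\le\Lambda\bigr).
\end{align*}
For $\Lambda=r^{\psi'(q)}=r^{4-b/2+bq}$, the last event is $\{N\le-bqL+O(1)\}$. As $N$ has variance $bL+O(1)$, its probability is $r^{bq^2/2+o(1)}$. Finally, $bq^2/2=q\psi'(q)-\psi(q)$.
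\end{proof}

We turn to Theorem \ref{thm:KPZ}. Let $K\in[0,1]$ solve $\psi(K)=4\kappa$. We must show that
\begin{equation}\label{eq:goal}
\E\bigl[m(D^{\Lambda,\theta})\bigr]=\Lambda^{K+o(1)}\qquad\text{as }\Lambda\downarrow0.
\end{equation}
By an \emph{$r$-net} of a bounded set $A$ we mean a maximal subset $\{x_i\}$ of $A$ with mutual distances at least $r$. The balls $B_r(x_i)$ cover $A$, the balls $B_{2r}(x_i)$ cover its $r$-neighborhood $A_r$, and the balls $B_{r/2}(x_i)$ are disjoint subsets of $A_r$. So the net has between $cr^{-4}\vol(A_r)$ and $Cr^{-4}\vol(A_r)$ points.

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
The complement of $\overline D$ is the union of the layers
\[
A(r)\equiv\{x:2r\le\dist(x,D)<4r\},\qquad r\in\{2^k:k\in\mathbb Z\}.
\]
Using an $r$-net, cover $A(r)$ by at most $Cr^{-4}\vol(D_{5r})$ balls of radius $r$. Suppose that one of these balls, $B$, contains a point $x\in A(r)\cap D^{\Lambda,\theta}$. Then $B\subseteq B_{2r}(x)$ and $2r<r_\Lambda(x,\theta)$, so $m(B)\le\Lambda$. By translation invariance,
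\[
\E\bigl[m(A(r)\cap D^{\Lambda,\theta})\bigr]\le Cr^{-4}\vol(D_{5r})\,\E[m(B_r);\,m(B_r)\le\Lambda].
\]
For $r>r_0$ we have $\vol(D_{5r})\le Cr^4$, so by Lemma \ref{lem:ball}(2) these layers contribute at most $C\Lambda$ in total.

The other layers and $\overline D$ lie in $D_4$ and contribute at most $\vol(D_4)$. This settles the case $\kappa=K=0$. If $\kappa>0$, then $\E[m(\overline D)]=\vol(\overline D)=0$, and for each $q\in[0,K)$, Lemma \ref{lem:ball}(1) gives
\[
\E\bigl[m(D^{\Lambda,\theta})\bigr]\le C\Lambda+C\Lambda^q\sum_{r=2^k\le r_0}r^{-\psi(q)}\vol(D_{5r}).
\]
The series converges because $\psi(q)<4\kappa$. So the left side is $O(\Lambda^q)$ for every $q\in[0,K)$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
Define $r$ by $\Lambda=r^{\psi'(K)}$, and let $\{x_i\}$ be an $r$-net of $D$. Suppose that $m(B_r(x_i))\le\Lambda$. For every $x\in B_{r/2}(x_i)$ we have $B_{r/2}(x)\subseteq B_r(x_i)$, and hence $r_\Lambda(x,\theta)\ge r/2>\dist(x,D)$. Thus $B_{r/2}(x_i)\subseteq D^{\Lambda,\theta}$. These balls are disjoint, so Lemma \ref{lem:ball}(3) with $q=K$ gives
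\begin{align*}
\E\bigl[m(D^{\Lambda,\theta})\bigr]&\ge cr^{-4}\vol(D_r)\,\E[m(B_{r/2});\,m(B_r)\le\Lambda]\\
&\ge\Lambda^Kr^{4\kappa-\psi(K)+o(1)}=\Lambda^{K+o(1)}.
\end{align*}
This completes the proof of Theorem \ref{thm:KPZ}.
\end{proof}

\section{Possible Generalizations}

Once Lemma \ref{lem:factor} is known, the proof no longer refers to the field. It uses only translation invariance, the mean of $m$, the variance bound for large balls, and the factorization. With $4$ replaced by $d$ in the exponents, it applies to any random measure on $\R^d$ that has these properties with $0<b<d$, and it gives
\[
\kappa=K\Bigl(1-\frac b{2d}\Bigr)+\frac b{2d}K^2 .
\]
For the fields with covariance $(I-\Delta)^{-n}$ on $\R^{2n}$ proposed in \cite[Section 6]{CJ}, we expect the same function $h$ to provide the factorization, but we do not carry this out.

Two extensions beyond the theorem of \cite{CJ} would need further input. In the range $8\pi^2\le\gamma^2<16\pi^2$, the second moment in \eqref{eq:moments} is infinite. Exponents larger than $1$, which are allowed for random sets in \cite{DS}, would require \eqref{eq:power} with $q>1$, that is, negative moments.

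\section{Appendix}

This section compares \eqref{eq:radius} with the definition printed in \cite[(4.1)]{CJ}, and is not used above. In that definition, $r_\Lambda(x,\theta)$ is reset to $0$ unless $e^{4\gamma^2G(\epsilon_n)}m^\theta(\overline{B_{\epsilon_n}(x)})\to0$. By Lemma \ref{lem:cov}, this means that it is reset outside
\[
S\equiv\Bigl\{(x,\theta):\lim_{n\to\infty}\epsilon_n^{-4b}\,m^\theta\bigl(\overline{B_{\epsilon_n}(x)}\bigr)=0\Bigr\}.
\]
When $b<1$, the condition holds almost surely for each fixed $x$, and its failure is treated as negligible in \cite{CJ}. The measure relevant to \eqref{eq:K}, however, is $\mathcal M(dx\,d\theta)\equiv m^\theta(dx)\W(d\theta)$.

\begin{lem}\label{lem:convention}
If $\gamma^2<16\pi^2/9$, then the complement of $S$ is $\mathcal M$-null. If $16\pi^2/9\le\gamma^2<8\pi^2$, then $S$ is $\mathcal M$-null.
\end{lem}

In the first case the reset does not change $\E[m^\theta(D^{\Lambda,\theta})]$, so Theorem \ref{thm:KPZ} holds with either definition. In the second case it would turn this expectation into $\vol(D)$, which vanishes whenever $\kappa>0$. There the KPZ relation has to be read with \eqref{eq:radius}.

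\begin{proof}
The first case is the case $4b<4-b/2$. Fix a cube $Q_0$. For large $n$, partition it into $O(\epsilon_n^{-4})$ congruent cubes $Q$ with diameter between $\epsilon_n/2$ and $\epsilon_n$. Let $B^Q$ be the ball of radius $r\equiv2\epsilon_n$ concentric with $Q$. Then $Q\subseteq\overline{B_{\epsilon_n}(x)}\subseteq B^Q$ for $x\in Q$.

In the first case, choose $a\in(4b,4-b/2)$, and then $s\in(0,1]$ so small that $-\psi(-s)>as$. By \eqref{eq:power},
\[
\mathcal M\bigl(x\in Q_0,\ m(\overline{B_{\epsilon_n}(x)})>\epsilon_n^a\bigr)\le\epsilon_n^{-as}\sum_Q\E\bigl[m(B^Q)^{1+s}\bigr]\le C\epsilon_n^{-as-\psi(-s)}.
\]
This is summable in $n$, and the Borel--Cantelli lemma gives the claim.

Now let $4b\ge4-b/2$. If $(x,\theta)\in S$ and $x\in Q_0$, then for all large $n$ the cube $Q$ containing $x$ has mass at most $r^{4-b/2}$. By translation invariance, we may apply Lemma \ref{lem:factor} in $B^Q$. Shifting the mean of $N$ as before,
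\begin{align*}
\E\bigl[m(Q);\,m(Q)\le r^{4-b/2}\bigr]&\le r^4\,\E\bigl[Y(Q);\,Y(Q)e^N\le C\bigr]\\
&\le\vol(Q)\bigl(\tfrac14+\W(N\le C')\bigr).
\end{align*}
In the last step we split according to whether $Y(Q)\le\frac14\E[Y(Q)]$, and used $\E[Y(Q)]\ge c$. Since $\W(N\le C')\to\frac12$, summing over $Q$ and applying Fatou's lemma gives
\begin{equation}\label{eq:threequarters}
\mathcal M\bigl(S\cap(Q_0\times\Theta)\bigr)\le\tfrac34\vol(Q_0)\qquad\text{for every cube }Q_0 .
\end{equation}

We finish with a zero-one law. Let $\{e_j\}\subseteq C_c^\infty(\R^4)$ be an orthonormal basis of $H$, and put $Z_j\equiv\I(e_j)$. By \eqref{eq:f}, $\langle e_j,\mu_\epsilon^x\rangle\to2e_j(x)$ uniformly in $x$. Weighting $\W$ by the density of $m_n$ at $x$ shifts the mean of $Z_j$ by $\gamma\langle e_j,\mu_{\epsilon_n}^x\rangle$. Testing against bounded continuous functions of finitely many $Z_j$ and letting $n\to\infty$, we find that under $\mathcal M$ the marginal of $x$ is Lebesgue measure and that, given $x$, the $Z_j$ are independent Gaussian variables with means $2\gamma e_j(x)$.

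For each $k$, the measure $\exp(-2\gamma\sum_{j\le k}Z_je_j(x))\,m(dx)$ is the almost sure limit of $\exp(-\gamma\sum_{j\le k}Z_j\langle e_j,\mu_{\epsilon_n}^x\rangle)\,m_n(dx)$. It is therefore almost surely a function of $(Z_j)_{j>k}$. Multiplying $m$ by a positive continuous function does not affect the condition defining $S$. Hence $S$ agrees, up to an $\mathcal M$-null set, with a measurable set whose $x$-sections are tail events of $(Z_j)$. By Kolmogorov's zero-one law, the conditional probability of $S$ given $x$ is $0$ or $1$ for almost every $x$. By \eqref{eq:threequarters} it is at most $\frac34$ almost everywhere, so it is $0$.
\end{proof}

\end{document}
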